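\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Rook poset equivalence by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Develin classified Ferrers boards according to the isomorphism type of
their posets of maximal rook placements. We give a short, self-contained
proof of his theorem. For each set of atoms of the poset, we count the
elements lying above no other atom. These counts obey a product formula.
Those for one or two atoms arrange the atoms into paths, and ratios of
counts along the paths return the shape of the board, up to exactly the
ambiguity that the theorem allows.
\end{abstract}

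\maketitle

\section{Introduction and Definitions}

We first fix notation for boards, following Develin~\cite{Dev}. Write
$[n]=\{1,\ldots,n\}$.

\begin{defn}
Let $\lambda=(\lambda_1\le\cdots\le\lambda_n)$ be a partition with
$\lambda_i\ge i$ for all $i$. Its \textbf{Ferrers board} consists of the
cells $(i,j)$ with $i\in[n]$ and $j\in[\lambda_i]$, where rows $i$ are
numbered upward and columns $j$ from left to right. Its \textbf{GJW
sequence} is $g=(g_1,\ldots,g_n)$, where $g_i=\lambda_i-i$.
\end{defn}

The condition $\lambda_i\ge i$, assumed throughout, says that there is room
for $n$ non-attacking rooks. The GJW sequences are the sequences of
nonnegative integers with $g_{i+1}\ge g_i-1$. They are named for Goldman,
Joichi, and White~\cite{GJW}, who proved that two boards with $n$ rows have
the same rook numbers exactly when their sequences are rearrangements of one
another. Ding~\cite{Ding} attached a Schubert variety to each board, and
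Develin, Martin, and Reiner~\cite{DMR} classified these varieties, again in
terms of $g$. Our subject is the poset that indexes their Schubert cells.

\begin{defn}
A \textbf{maximal rook placement}, or simply a \textbf{placement}, is a
sequence $x=[x_1,\ldots,x_n]$ of distinct positive integers with
$x_i\le\lambda_i$; it has its rooks in the cells $(i,x_i)$. Put
$X_i=\{x_1,\ldots,x_i\}$. The \textbf{rook poset}, denoted $P_\lambda$ or
$P(g)$, is the set of placements, with $x\le y$ if for every $i$ the
increasing list of $X_i$ is termwise at most the increasing list of $Y_i$.
\end{defn}

The least element is $\hat0=[1,\ldots,n]$. It is convenient to restate the
order in a standard numerical form. For $i\in[n]$ and $j\ge1$, let
$$e_x(i,j)=\bigl|[j]\setminus X_i\bigr|$$
be the number of columns among the first $j$ that the first $i$ rooks leave
empty. The $k$-th smallest element of $X_i$ is at most $j$ exactly when
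$|X_i\cap[j]|\ge k$. Therefore
\begin{equation}\label{order}
x\le y\quad\Longleftrightarrow\quad e_x(i,j)\le e_y(i,j)\ \text{ for all }i,j.
\end{equation}

The classification is phrased in terms of the following pieces of $g$.

\begin{defn}
Cut a GJW sequence after each $1$, and erase all $0$'s. The nonempty pieces
that remain are its \textbf{blocks}.
\end{defn}

Since a $0$ never directly follows an entry larger than $1$, we get the same
blocks by cutting after every entry that is at most $1$ and discarding the
pieces equal to $(0)$. Thus a block is a GJW sequence $b=(b_1,\ldots,b_n)$
with $n\ge1$, $b_i\ge2$ for $i<n$, and $b_n\ge1$.

\begin{defn}\label{conjdef}
Let $b$ be a block of length $n$ ending in $1$, and put $m=n+1$. Enlarge its
board by a top row of $m$ cells, apply the reflection
$$\rho(i,j)=(m+1-j,\ m+1-i)$$
of the $m\times m$ square, and delete the top row. The GJW sequence $b^*$ of
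the result is the \textbf{conjugate} of $b$.
\end{defn}

The enlarged boards that occur here are exactly the subsets of the square
that are closed under moving up or left and contain all cells with
$j\le i+2$. The reflection preserves this description. Hence $b^*$ is again
a block of length $n$ ending in $1$, and $b^{**}=b$.

Develin~\cite{Dev} proved a conjecture of Martin, Reiner, and Wagner, that
the blocks up to conjugation are a complete invariant of the rook poset. His
proof, the only earlier one we know of, works at the top of the poset. It
analyzes the coatoms case by case, builds a forest on them, and then recovers
the roots and the planar order of this forest, using an induction on the
number of cells and several special families of boards.

We work at the bottom of the poset, where the corresponding graph is a union
of paths, and we use only the cardinalities of certain subsets. The hard
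direction then comes down to one product formula, Lemma~\ref{count}. Atoms
have been used in a similar way to recover Coxeter graphs from Bruhat orders,
notably by Coulembier~\cite{Cou}; Section~\ref{ack} says what is borrowed.
Our proof of the theorem relies on no outside results.

\section{The Main Theorem}

\begin{thm}[Develin \cite{Dev}]\label{mainthm}
The rook posets $P_\lambda$ and $P_\mu$ are isomorphic if and only if the GJW
sequences of $\lambda$ and $\mu$ have the same multiset of blocks, up to
conjugating blocks that end in $1$.
\end{thm}

For example, $023211022$ has blocks $2321$, $1$, $22$, and $1322122$ has
blocks $1$, $3221$, $22$. As $2321$ and $3221$ are conjugate, the two rook
posets are isomorphic.

This section proves that the condition is sufficient. The two isomorphisms
we need come from~\cite{Dev}, and we check both using~\eqref{order}.

\begin{lem}\label{split}
If $k<n$ and $g_k\le1$, then
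$P(g)\cong P(g_1,\ldots,g_k)\times P(g_{k+1},\ldots,g_n)$.
\end{lem}

\begin{proof}
Let $x\in P(g)$ and $u=[x_1,\ldots,x_k]$. Since $\lambda_k\le k+1$, we have
$X_k=[k+1]\setminus\{c\}$ for some $c$. Renumber the columns
$c,k+2,k+3,\ldots$ left empty by $u$ as $1,2,3,\ldots$. Row $k+t$ meets
exactly the first $\lambda_{k+t}-k$ of them. So the ways to complete $u$
correspond to the placements $w\in P(g_{k+1},\ldots,g_n)$, and
$x\mapsto(u,w)$ is a bijection onto the product. For $t\ge1$ we have
\begin{align*}
e_x(i,j)&=e_u(i,j) &&\text{if } i\le k,\\
e_x(k+t,j)&=e_w(t,j-k) &&\text{if } j>k,\\
e_x(k+t,j)&=e_u(k,j)\,e_w(t,1) &&\text{if } j\le k.
\end{align*}
The last line holds because only column $c$ can contribute: the first factor
records whether $c\le j$, and the second whether $c$ is still empty. These
formulas show that $e_x$ is a weakly increasing function of $e_u$ and $e_w$,
and that every value of $e_u$ and $e_w$ occurs as a value of $e_x$ in a fixed
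position. By~\eqref{order}, the bijection and its inverse preserve order.
\end{proof}

Since $P(0)$ is a single point, repeated use of the lemma gives
\begin{equation}\label{factor}
P(g)\cong P(b^1)\times\cdots\times P(b^r),
\end{equation}
where $b^1,\ldots,b^r$ are the blocks of $g$. (An empty product is a point.)

\begin{lem}\label{conj}
Let $b$ be a block of length $n$ ending in $1$. There is an isomorphism
$x\mapsto x^*$ from $P(b)$ to $P(b^*)$ such that $X_i=[i]$ if and only if
$X^*_{n+1-i}=[n+1-i]$.
\end{lem}

\begin{proof}
Put $m=n+1$. Extend $x$ to the enlarged board by placing a rook in the one
free column of row $m$, reflect by $\rho$, and delete the top row. This
defines a bijection $x\mapsto x^*$. For $i,j\in[n]$, the number $e_x(i,j)$
counts the rooks of the extended placement that lie above row $i$ and in the
first $j$ columns. The reflection carries this rectangle to the one above row
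$m-j$ and in the first $m-i$ columns, so
$$e_x(i,j)=e_{x^*}(m-j,\,m-i).$$
For $j\ge m$, every placement on either board has $e(i,j)=j-i$. Thus the map
is an isomorphism by~\eqref{order}. For the last claim take $j=i$, noting
that $X_i=[i]$ means $e_x(i,i)=0$.
\end{proof}

Together, \eqref{factor} and Lemma~\ref{conj} prove the ``if'' direction of
Theorem~\ref{mainthm}.

\section{The Hard Direction}

We recover the blocks from the following invariant. Recall that an
\textbf{atom} is an element covering the least element.

\begin{defn}
Let $Q$ be a finite poset with a least element, and let $A(Q)$ be its set of
atoms. For $S\subseteq A(Q)$, put
$$N_Q(S)=\#\{x\in Q:\text{ every atom }a\le x\text{ belongs to }S\}.$$
The \textbf{atom graph} of $Q$ has vertex set $A(Q)$, with distinct atoms
$a,a'$ adjacent when
$$N_Q(\{a,a'\})\ne N_Q(\{a\})\,N_Q(\{a'\}).$$
A bijection $\sigma:A(Q)\to A(Q')$ is \textbf{count-preserving} if
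$N_{Q'}(\sigma(S))=N_Q(S)$ for all $S$.
\end{defn}

Note that $N_Q(\emptyset)=1$. A poset isomorphism restricts to a
count-preserving bijection, and a count-preserving bijection is an
isomorphism of atom graphs.

We start with a single block $b=(b_1,\ldots,b_n)$, whose board has row
lengths $\lambda_i=b_i+i$. We abbreviate $N_{P(b)}$ to $N_b$.

\begin{lem}\label{atoms}
The poset $P(b)$ has exactly $n$ atoms $a_1,\ldots,a_n$, where $a_i\le x$ if
and only if $X_i\ne[i]$.
\end{lem}

\begin{proof}
Obtain $a_i$ from $\hat0$ by exchanging $i$ and $i+1$ if $i<n$, and by
replacing $n$ with $n+1$ if $i=n$. This is a placement because
$\lambda_i\ge i+1$. The set of its first $k$ entries is $[k]$ for $k\ne i$,
and is $[i-1]\cup\{i+1\}$ for $k=i$. In the termwise order, $[k]$ is the least
$k$-set, and $[i-1]\cup\{i+1\}$ is the least $i$-set other than $[i]$. Hence
$a_i\le x$ exactly when $X_i\ne[i]$. It follows that the $a_i$ are pairwise
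incomparable and that every $x\ne\hat0$ lies above one of them, so they are
the atoms.
\end{proof}

From now on we identify the atom $a_i$ with its index $i$.

\begin{lem}\label{count}
Let $S\subseteq[n]$. For $k\in[n]$, let $\nu_k$ be the least element of
$\{k,\ldots,n\}\setminus S$, with $\nu_k=\infty$ if there is none. Then
$$N_b(S)=\prod_{k\in S}\bigl(1+\min(b_k,\ \nu_k-k)\bigr).$$
\end{lem}

\begin{proof}
By Lemma~\ref{atoms}, we are counting the placements with $X_i=[i]$ for all
$i\in[n]\setminus S$. Now $X_i=[i]$ says that $x_k\le i$ for all $k\le i$. So
these are the sequences of distinct positive integers with
$x_k\le\min(\lambda_k,\nu_k)$ for all $k$. The bounds weakly increase with
$k$. Once $x_1,\ldots,x_{k-1}$ are chosen, there are therefore
$$\min(\lambda_k,\nu_k)-(k-1)=1+\min(b_k,\ \nu_k-k)$$
choices for $x_k$. This number is $1$ when $k\notin S$.
\end{proof}

We need the formula only for singletons, pairs, and final segments.

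\begin{cor}\label{read}
For a block $b$ of length $n$:
\begin{enumerate}
\item[(a)] $N_b(\{i\})=2$ for $i<n$, and $N_b(\{n\})=1+b_n$.
\item[(b)] The atom graph of $P(b)$ is the path $1,2,\ldots,n$.
\item[(c)] $1+b_i=N_b(\{i,\ldots,n\})/N_b(\{i+1,\ldots,n\})$ for all
$i\in[n]$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), when $S=\{i\}$ we have $\nu_i=i+1$ if $i<n$, and $\nu_i=\infty$ if
$i=n$.

For (b), let $S=\{i,j\}$ with $i<j$. The factor indexed by $j$ is
$N_b(\{j\})$. If $j>i+1$, then $\nu_i=i+1$, so the factor indexed by $i$ is
$2=N_b(\{i\})$. If $j=i+1$, then $\nu_i-i\ge2$ and $b_i\ge2$, so that factor
is at least $3$.

For (c), when $S$ is a final segment we have $\nu_k=\infty$ for all $k\in S$,
so $N_b(S)=\prod_{k\in S}(1+b_k)$.
\end{proof}

A path has at most two automorphisms, and this accounts for conjugation.

\begin{prop}\label{oneblock}
Let $b$ and $c$ be blocks, and let $\sigma:A(P(b))\to A(P(c))$ be a
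count-preserving bijection. Then either $c=b$, or $b$ ends in $1$ and
$c=b^*$.
\end{prop}

\begin{proof}
By Corollary~\ref{read}(b), the blocks have the same length $n$, and $\sigma$
is either the identity of $[n]$ or the reversal $i\mapsto n+1-i$. If it is
the identity, then $c=b$ by Corollary~\ref{read}(c).

Otherwise $n\ge2$ and $\sigma(n)=1$. Corollary~\ref{read}(a) gives
$$1+b_n=N_b(\{n\})=N_c(\{1\})=2,$$
so $b$ ends in $1$. By Lemmas~\ref{conj} and~\ref{atoms}, the reversal is a
count-preserving bijection $A(P(b^*))\to A(P(b))$. Composing it with
$\sigma$, we find that the identity is a count-preserving bijection
$A(P(b^*))\to A(P(c))$. The first case now gives $c=b^*$.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction of Theorem~\ref{mainthm}]
In a product $Q=Q_1\times\cdots\times Q_r$ of finite posets with least
elements, an atom is a tuple with an atom in one coordinate and least
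elements in all the others. So $A(Q)$ is the disjoint union of the $A(Q_s)$,
and
\begin{equation}\label{mult}
N_Q(S)=\prod_{s=1}^r N_{Q_s}\bigl(S\cap A(Q_s)\bigr).
\end{equation}
In particular, $N_Q$ agrees with $N_{Q_s}$ on subsets of $A(Q_s)$, and atoms
from different factors are never adjacent.

Apply this to the factorization~\eqref{factor}. By Corollary~\ref{read}(b),
the connected components of the atom graph of a rook poset are the sets
$A(P(b^s))$, one for each block. An isomorphism $P_\lambda\to P_\mu$ gives a
count-preserving bijection of atoms, which carries components to components.
It thus pairs the blocks of $\lambda$ with those of $\mu$, and restricts to a
count-preserving bijection for each pair. By Proposition~\ref{oneblock},
paired blocks are equal or conjugate.
\end{proof}

In summary, the blocks can be read from an unlabeled rook poset as follows.
\begin{enumerate}
\item Form the atom graph. Its components are paths, one for each block.
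\item If a path has a vertex $a$ with $N(\{a\})>2$, start at that vertex,
which is an endpoint. Otherwise start at either endpoint.
\item Let $n_k$ be the value of $N$ on the first $k$ vertices visited, with
$n_0=1$. The numbers $n_k/n_{k-1}-1$ are the entries of the block, from last
to first. When either endpoint is allowed, the two choices give conjugate
blocks.
\end{enumerate}
For the block $2321$, the values $n_1,\ldots,n_4$ are $2,6,24,72$ from one
end and $2,6,18,72$ from the other. They yield $2321$ and $3221$.

\section{Applications and further questions}

The proof used nothing about an isomorphism except its count-preserving
restriction to the atoms. It therefore gives a little more than
Theorem~\ref{mainthm}.

\begin{cor}\label{complete}
Two rook posets are isomorphic if and only if there is a count-preserving
bijection between their sets of atoms.
\end{cor}

Also, by~\eqref{mult}, a product of two posets with more than one element
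each has a disconnected atom graph. So no factor in~\eqref{factor} can be
decomposed further.

The lower Bruhat intervals $[\mathrm{id},\pi]$ of the $312$-avoiding
permutations $\pi\in S_n$ are exactly the rook posets $P_\lambda$ with $n$
rows and $\lambda_n=n$; see~\cite{Dev} or \cite[Proposition~3]{AJQ}. As
Develin observed, Theorem~\ref{mainthm} classifies these intervals. He also
asked for a classification of all lower Bruhat intervals. For any
$\pi\in S_n$, the atoms of $[\mathrm{id},\pi]$ are simple transpositions, and
$N(S)$ is the number of elements of the interval in the subgroup generated by
$S$. Corollary~\ref{complete} suggests a question that we do not settle.

\begin{question}
For which other classes of permutations do these numbers determine
$[\mathrm{id},\pi]$ up to isomorphism within the class?
\end{question}

\section{Acknowledgements}\label{ack}

Theorem~\ref{mainthm}, the definitions in its statement, and the maps in
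Section~2 are due to Develin~\cite{Dev}. Lemma~\ref{split} merges his two
lemmas on splitting at a $0$ and on inserting a $0$ after a $1$. The sets
counted by $N_Q$ are the order-dual analogues of his subposets generated by
coatoms.

Reading a Coxeter graph from the lowest ranks of a Bruhat order is a
classical idea; see~\cite[Section~2.3]{BB}. Coulembier \cite[Section~3]{Cou}
introduced the sets counted by $N_Q$, under the name $X^\infty(I)$, and used
them with a connectivity relation on atoms to recover the irreducible factors
of a parabolic quotient. Our passage to single blocks has the same form. His
results, and their extension by Newton~\cite{New}, concern entire quotients
rather than lower intervals in them. The row-by-row count in
Lemma~\ref{count} is the familiar one from~\cite{GJW}. What this note adds is
the observation that the sizes of these sets alone recover the blocks.

\end{document}
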